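\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\lk}{lk}

\title{Asymptotic Vassiliev Invariants from Linking Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader and March\'e showed that the growth of a Vassiliev invariant on long flow lines of an ergodic vector field is governed by the helicity. We give a short proof by inclusion--exclusion. It uses no flow boxes, Gauss diagram formulae or configuration space integrals, and it expresses the limit through the weight system. An appendix treats the condition on closing segments which the statement requires.
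\end{abstract}

\maketitle

\section{Introduction}

A long piece of a flow line in $\R^3$ becomes a knot once its ends are joined, and one would like to know how fast the invariants of this knot grow. Let $X$ be a smooth vector field with isolated singularities on a compact domain $G\subset\R^3$, generating a flow $\phi^t$. Let $\mu$ be an ergodic invariant probability measure which vanishes on every periodic orbit, singular points included. For a non-periodic point $p$ and $T>0$, we write $K(p,T)$ for the closed curve which follows the flow from $p$ to $\phi^T(p)$ and returns along a straight segment. Gambaudo and Ghys~\cite{GG} found that the signature of $K(p,T)$ grows like $\sigma(X)T^2$ for almost all $p$, with
\begin{equation}\label{sig}
\sigma(X)=H/2.
\end{equation}
Here $H$ is the helicity of $(X,\mu)$, and positive torus knots have positive signature. The identity~\eqref{sig} is all we take from~\cite{GG}. It serves only to restate our result in terms of $\sigma(X)$.

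Limits of this kind presuppose that the closing segment is a \emph{short path}, negligible next to the flow line (compare~\cite{AK}, \cite{V}). To be precise, let $m(p,T)$ be the median, over all directions of projection, of the number of crossings between the segment and the flow line. In Theorem~\ref{main}, $T$ tends to infinity through any set of times along which $K(p,T)$ is a knot and
\begin{equation}\label{short}
m(p,T)=o(T^2).
\end{equation}

\begin{theorem}[Baader--March\'e \cite{BM}]\label{main}
For every real-valued Vassiliev knot invariant $v$ of degree $n$ there is a constant $\alpha_v$, independent of $X$, such that for almost all $p\in G$
$$\lim_{T\to\infty}\frac{v(K(p,T))}{T^{2n}}=\alpha_v\,\sigma(X)^n.$$
Explicitly, $\alpha_v=\frac{2^n}{(2n)!}\sum_P W(P)$, where $W$ is the weight system of $v$ and $P$ runs over the partitions of $\{1,\dots,2n\}$ into pairs, viewed as chord diagrams.
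\end{theorem}

The proof in~\cite{BM} rests on two substantial results: the flow boxes and adapted projections constructed in~\cite{GG}, and the existence of Gauss diagram formulae for all Vassiliev invariants~\cite{GPV}. The constant can also be extracted from that proof, see~\cite[Remark~A.8]{Me}. Komendarczyk and Voli\'c~\cite{KV} obtained an averaged version, for non-singular volume-preserving fields, from configuration space integrals.

Our argument needs none of these tools. As in~\cite{BM}, we cut the flow line into $N$ pieces. We then allow each piece to be replaced by a shortcut, and regard $v$ as a function of these $N$ choices. This function is a polynomial of degree $2n$. Its leading coefficients are given by linking numbers, and its other terms are too few to matter.

The ingredients are known in some form, and we prove all four of them. Section~2 contains an estimate of the kind found in~\cite{KY} and~\cite{CY}, and a variant of Arnold's theorem on asymptotic linking (see~\cite{AK}, and~\cite{CI} for general measures). Section~3 contains a bound of Bar-Natan~\cite{BN1}, a lemma from Goussarov's theory of detours~\cite{Go}, \cite{BN2}, and the proof of Theorem~\ref{main}. What appears to be new is the use of detours for flow lines. In Section~4 we read off the limit of the Kontsevich integral. The appendix concerns the closing segment.

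\begin{remark}
Condition~\eqref{short} is not part of the statement in~\cite{BM}, although the proof there also relies on the segment having $o(T^2)$ crossings, in one well-chosen projection. It places no restriction on $X$. For almost all $p$ it holds outside a set of times of density zero, and no time has to be excluded if, for instance, $X$ is analytic (Proposition~\ref{most}). Some such condition is unavoidable: if $T$ runs through \emph{all} times at which $K(p,T)$ is a knot, the statement is false for certain smooth fields (Proposition~\ref{counter}).
\end{remark}

\section{Asymptotic Linking Numbers}

For piecewise smooth oriented curves $A$ and $B$, closed or not, consider the Gauss integral
$$\lk(A,B)=\frac1{4\pi}\iint\frac{\det\bigl(A'(s),B'(t),A(s)-B(t)\bigr)}{|A(s)-B(t)|^3}\,ds\,dt.$$
Let $c(A,B)$ be the same integral with the integrand replaced by its absolute value. By the area formula, $c(A,B)$ is the mean number of times that $A$ passes over $B$ in a random projection. The helicity is
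$$H=\iint F\,d\mu\,d\mu,\qquad\text{where } F(x,y)=\lk\bigl(\phi^{[0,1]}(x),\phi^{[0,1]}(y)\bigr).$$
Since $\mu$ is invariant, this is the usual integral of the Gauss kernel over $G\times G$.

Let $L$ be a Lipschitz constant of $X$. We recall Crofton's formula: the length of a curve on the unit sphere is $\pi$ times the mean number of its intersections with a random great circle.

\begin{lemma}\label{rolle}
Let $A$, $B$ be flow arcs of durations $a$, $b$, and let $y\in\R^3$.
\begin{enumerate}
\item[(i)] A random plane through $y$ meets $A$ at most $1+La/\pi$ times on average.
\item[(ii)] $c(A,B)\le \frac{Lb}{4\pi}(\pi+La)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is not constant. Its unit tangent vector $e$ moves with speed at most $|A''|/|A'|\le L$. By Crofton's formula, for a random unit vector $\nu$, the function $\langle\nu,e\rangle$ has at most $La/\pi$ zeros on average. By Rolle's theorem, $\langle\nu,A-y\rangle$ has at most one more. This is~(i).

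Applying Crofton's formula again, we see that the radial projection of $A$ from any point $y$ has length at most $\pi+La$. For $x=A(s)$ and $y=B(t)$ we have
$$\frac{|\det(X(x),X(y),x-y)|}{|x-y|^3}\le L\,\frac{|X(x)\times(x-y)|}{|x-y|^2},$$
because $X(y)$ may be replaced by $X(y)-X(x)$ in the determinant. The fraction on the right is the speed of that radial projection. Integrating over $s$, then over $t$, gives~(ii).
\end{proof}

By Birkhoff's theorem, almost every $p$ is \emph{generic}: the time averages along its flow line converge weakly to $\mu$. We fix such a point, necessarily non-periodic, and put $\gamma(t)=\phi^t(p)$. We also fix an integer $N$, put $\tau=T/N$, and consider the disjoint arcs
$$\gamma_i=\gamma\bigl([(i-1)\tau,\,i\tau-1]\bigr),\qquad i=1,\dots,N.$$
Error terms in $T$ may depend on $N$.

\begin{lemma}\label{link}
For all $i,j$ we have $\lk(\gamma_i,\gamma_j)=H\tau^2+o(T^2)$.
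\end{lemma}

\begin{proof}
Every orbit has measure zero, since a non-periodic one is the union of infinitely many disjoint arcs of equal measure. The function $F$ is bounded, by Lemma~\ref{rolle}. It is continuous at $(x,y)$ if $x$ and $y$ lie on different orbits, hence $\mu\times\mu$-almost everywhere. The time averages along $\gamma_i$ and $\gamma_j$ converge weakly to $\mu$, so their product converges weakly to $\mu\times\mu$. Therefore
$$\iint F(\gamma(s),\gamma(t))\,ds\,dt=H\tau^2+o(T^2),$$
where $s$ and $t$ run over the time intervals of $\gamma_i$ and $\gamma_j$. By Fubini's theorem, the left side is the Gauss integral $\lk(\gamma_i,\gamma_j)$, up to terms in which one of the two times lies within distance $1$ of an end of its interval. These terms are $O(T)$, by Lemma~\ref{rolle}.
\end{proof}

\section{Detours and Proof of Theorem~\ref{main}}

A knot invariant $v$ extends to singular knots by the skein relation $v(K_\times)=v(K_+)-v(K_-)$. It has degree $n$ if it vanishes whenever there are more than $n$ double points. Its value on a knot with $n$ double points then depends only on the chord diagram, and this defines the weight system $W$. We fix such an invariant, with $n\ge1$, the case $n=0$ being trivial.

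\begin{lemma}[\cite{BN1}]\label{bound}
There is a constant $C_v$ such that $|v(K)|\le C_v(1+c)^n$ whenever $K$ has a diagram with $c$ crossings.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $v=O((1+c)^k)$ on diagrams with $n-k$ double points and $c$ crossings. This is clear for $k=0$. For $k>0$, draw the diagram in a disc. Drag the double points out of the disc one after another, above all other strands, along paths which meet every edge at most once. Each such move multiplies $1+c$ by a bounded factor. Now $O(1+c)$ crossing changes make the tangle inside the disc descending, and this leaves finitely many possibilities for the singular knot. By the skein relation and induction, each change alters $v$ by $O((1+c)^{k-1})$.
\end{proof}

Let $a_1,\dots,a_r$ be disjoint arcs of an oriented knot $K$, in their order along $K$. A \emph{detour} for $a_i$ is an arc $b_i$ with the same initial and final points. We require the $b_i$ to be disjoint and to meet $K$ only at their ends, so that the loops $R_i=b_i-a_i$ form an oriented link. For $S\subset\{1,\dots,r\}$, let $K_S$ be the knot obtained by replacing $a_i$ with $b_i$ for all $i\in S$, and put
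$$\delta(K)=\sum_S(-1)^{r-|S|}\,v(K_S).$$
The first assertion below is due to Goussarov~\cite{Go}. The second makes explicit the passage from detours to chord diagrams described by Bar-Natan~\cite{BN2}.

\begin{lemma}\label{detour}
If $r>2n$, then $\delta(K)=0$. If $r=2n$, then
$$\delta(K)=\sum_P W(P)\prod_{\{i,j\}\in P}\lk(R_i,R_j),$$
where $P$ runs over the partitions of $\{1,\dots,r\}$ into $n$ pairs.
\end{lemma}

\begin{proof}
We allow $K$ to have $n-k$ double points, away from the $a_i$, and prove the formula for all $r\ge2k$ by induction on $k$. Now $P$ runs over the partitions of $\{1,\dots,r\}$ into $k$ pairs, so the sum is zero if $r>2k$. By $W(P)$ we mean the weight of the chord diagram of $K$, completed by a chord from $a_i$ to $a_j$ for each $\{i,j\}\in P$. For $k=0$ the formula holds because all the $K_S$ have the same chord diagram.

Let $k>0$, and let $\delta'$ be the alternating sum over the detours $2,\dots,r$ alone. Then $\delta(K)=\delta'(K_{\{1\}})-\delta'(K)$. Move $a_1$ to $b_1$ by a generic homotopy with fixed ends, and add up the jumps of $\delta'$. They are of two kinds.
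\begin{enumerate}
\item The moving arc crosses itself, or a strand outside $R_2,\dots,R_r$. By the skein relation, the jump is $\pm\delta(K')$, where $K'$ has one more double point and $r-1>2(k-1)$ detours. It vanishes by induction.
\item The moving arc crosses $b_j$ or $a_j$, with $j\ge2$. Only the terms whose knot contains that arc change. The jump is $\pm\delta(K')$, where $K'$ has a new chord between the positions $1$ and $j$, and carries the remaining $r-2$ detours. By induction, $\delta(K')$ is a number $d_j$ which depends only on $j$.
\end{enumerate}
In the second case, $b_j$ and $a_j$ enter $\delta'$ with the same signs as they enter $R_j=b_j-a_j$. The sign in front of $d_j$ is thus the sign of the crossing change with $R_j$, and these signs add up to $\lk(R_1,R_j)$. Hence $\delta(K)=\sum_{j\ge2}\lk(R_1,R_j)\,d_j$. This is the required formula, with its terms sorted by the partner of $1$.
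\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the notation of Section~2, with $N\ge2n$, and write $\gamma$ for $\gamma([0,T])$.

We first choose the shortcuts. Let $a_i$ join the ends of $\gamma_i$ by two segments, through a random point $o_i$ of a fixed large sphere around $G$. A crossing of $\gamma$ with one of these segments $[x,o_i]$, seen in a direction $\theta$, gives a point of $\gamma$ in the plane through $x$ and $o_i$ parallel to $\theta$. For random $o_i$ and $\theta$, this plane has bounded density among the planes through $x$. By Lemma~\ref{rolle}(i), the mean of $c(a_i,\gamma)$ is $O(T)$. We can therefore choose the $o_i$ in general position, so that the $a_i$ are disjoint and meet $K(p,T)$ only at their ends, and with
\begin{equation}\label{cut}
c(a_i,\gamma)=O(T).
\end{equation}
Note also that two segments cross at most once in a generic projection.

Let $K$ be obtained from $K(p,T)$ by replacing every $\gamma_i$ with $a_i$, and regard $\gamma_i$ as a detour for $a_i$. Taking all the detours gives back $K(p,T)$. By inclusion--exclusion,
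\begin{equation}\label{sum}
v(K(p,T))=\sum_{S\subset\{1,\dots,N\}}\delta_S,\qquad \delta_S=\sum_{U\subset S}(-1)^{|S|-|U|}\,v(K_U).
\end{equation}

\emph{If $|S|>2n$}, then $\delta_S=0$ by Lemma~\ref{detour}.

\emph{If $|S|=2n$}, we use that $\lk(R_i,R_j)=H\tau^2+o(T^2)$ for $i\ne j$, by Lemma~\ref{link} and~\eqref{cut}. With $w=\sum_PW(P)$, Lemma~\ref{detour} gives
$$\delta_S=wH^n\tau^{2n}+o(T^{2n}).$$

\emph{If $|S|<2n$}, let $U\subset S$, and let $A$ be the knot $K_U$ without its closing segment. It consists of fewer than $2n$ arcs $\gamma_i$, of $N$ flow arcs of duration one, and of shortcuts. Lemma~\ref{rolle}(ii) and~\eqref{cut} give $c(A,A)\le(nL\tau)^2/\pi+O(T)$. In at least two thirds of all directions, $A$ has at most $3c(A,A)$ crossings. In at least half of them, the closing segment adds $o(T^2)$ crossings, by~\eqref{short}. So $K_U$ has a diagram with at most $(nL\tau)^2+o(T^2)$ crossings, and Lemma~\ref{bound} yields
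$$|\delta_S|\le C\tau^{2n}+o(T^{2n}),$$
where $C=4^nC_v(nL)^{2n}$ does not depend on $N$.

There are $\binom N{2n}$ sets of the second kind and at most $2nN^{2n-1}$ of the third. Since $\tau=T/N$, equation~\eqref{sum} gives
$$\limsup_{T\to\infty}\left|\frac{v(K(p,T))}{T^{2n}}-\binom N{2n}\frac{wH^n}{N^{2n}}\right|\le\frac{2nC}N.$$
Letting $N\to\infty$, we find that the limit exists and equals $wH^n/(2n)!$. By~\eqref{sig}, this is $\alpha_v\sigma(X)^n$.
\end{proof}

\section{The Limit of the Kontsevich Integral}

Baader and March\'e identify the constants $\alpha_v$ by a computation with torus knots. Here they come out of the proof. Let $Z_n$ be the degree $n$ part of the Kontsevich integral. It takes values in the span of the chord diagrams with $n$ chords, modulo the one-term and four-term relations.

\begin{proposition}
In the setting of Theorem~\ref{main},
$$\lim_{T\to\infty}\frac{Z_n(K(p,T))}{T^{2n}}=\frac{(2\sigma(X))^n}{(2n)!}\sum_P P.$$
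\end{proposition}

\begin{proof}
Let $W$ be a linear form on this finite-dimensional space. By Kontsevich's theorem~\cite{BN0}, $W\circ Z_n$ is an invariant of degree $n$ with weight system $W$. Apply Theorem~\ref{main} to it.
\end{proof}

\begin{example}
For the Casson invariant $v_2$, the pairing $\{1,3\},\{2,4\}$ has weight $1$ and the other two have weight $0$. Thus $\alpha_{v_2}=1/6$, in agreement with the asymptotic Alexander polynomial $\sinh(\sigma h)/(\sigma h)$ found in~\cite{BM}.
\end{example}

\appendix

\section{The Closing Segment}

\subsection{Most Segments are Short}

\begin{proposition}\label{most}
For almost all $p$, the set of times $T$ with $m(p,T)>T^{3/2}$ has density zero. If $X$ is real analytic, or if no orbit has a contact of infinite order with a plane, then $m(p,T)=O(T)$ without exception.
\end{proposition}

\begin{proof}
Every line $\ell$ has measure zero. Indeed, $\mu(\ell)$ is the mean time which $\phi^{[0,1]}(x)$ spends in $\ell$. A non-constant orbit which spends positive time in $\ell$ covers a subset of positive length, so there are only countably many such orbits, and each has measure zero. Apply this to the lines $y+\R X(y)$. By Fubini's theorem, almost every $p$ is generic and satisfies
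\begin{equation}\label{radial}
X(y)\times(y-p)\ne0\quad\text{for almost all } y.
\end{equation}

Fix such a point. Let $u(t)$ be the unit vector pointing from $p$ to $\gamma(t)$, and put $h_\nu(t)=\langle\nu,\gamma(t)-p\rangle$. The plane which contains the closing segment and a random direction of projection has a normal $\nu$ which is uniformly distributed on the unit circle of $u(T)^\perp$. The number of crossings on the segment is at most the number of zeros of $h_\nu$ in $[0,T]$.

Let $B_k\subset S^2$ be the set of $\nu$ for which $h_\nu$ has more than $k^{3/2}$ zeros in $[0,2k]$. Its area is $O(k^{-1/2})$, by Lemma~\ref{rolle}(i). Consider the pairs $(T,\nu)$ with $k\le T\le2k$ and $\nu\perp u(T)$, with the measure $dT\,d\nu$. It suffices to show that those with $\nu\in B_k$ have measure $o(k)$. Fix $\eta>0$.

The map $(T,\nu)\mapsto\nu$ has Jacobian $|\langle\nu,u'(T)\rangle|=|h_\nu'(T)|/|\gamma(T)-p|$. On the set where $|h_\nu'(T)|>\eta$, this is bounded below. On the same set every $\nu$ has $O(k)$ preimages, since these are zeros of $h_\nu$ and $h_\nu''$ is bounded. Hence the pairs with $|h_\nu'(T)|>\eta$ and $\nu\in B_k$ have measure $O(k^{1/2})$.

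The pairs with $|h_\nu'(T)|\le\eta$ have measure $\int_k^{2k}g_\eta(\gamma(T))\,dT$. Here $g_\eta(y)$ is the length of the set of unit vectors $\nu\perp y-p$ with $|\langle\nu,X(y)\rangle|\le\eta$. This function is bounded, and continuous away from $p$, so the integral equals $k\int g_\eta\,d\mu+o(k)$. By~\eqref{radial}, $\int g_\eta\,d\mu$ tends to zero with $\eta$. This proves the first assertion.

If all contacts with planes have finite order, then Rolle's theorem and compactness bound the number of zeros of $h_\nu$ per unit time. If $X$ is analytic, such a bound holds unless $h_\nu$ vanishes identically, because the fibres of a compact semianalytic family have a bounded number of components~\cite{Ga}. Since $\gamma$ does not lie in a line, this exception concerns at most one plane.
\end{proof}

\subsection{Some Segments are Not}

\begin{proposition}\label{counter}
There is a pair $(X,\mu)$ as in the introduction with the following property. For all $p$ in a set of positive measure there are times $T_j\to\infty$ such that $K(p,T)$ is a knot for almost all $T$ near $T_j$, and $v_2(K(p,T))\to\infty$ as $T\to T_j$.
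\end{proposition}

\begin{proof}
Write $\R^3=\R\times\C$, and let $\zeta$ be a complex number of modulus one which is not a root of unity. We choose a smooth function $f\colon[0,4]\to\C$ with $0<|f|<2$, equal to $1$ near $0$ and on $[3,4]$, which takes values in $Y=\{\zeta^{-k}:k\ge1\}$ only at the following points:
\begin{enumerate}
\item at $2$, near which $f(2+s)=\zeta^{-1}+\rho\,e^{-1/|s|+i/s}$ for some $\rho>0$;
\item at an increasing sequence $x_j\to1$, where $f'(x_j)\ne0$ and $f(x_j)=\zeta^{-k_j}$, with $1<k_1<k_2<\cdots$.
\end{enumerate}
For the first condition, take $\rho$ outside a countable set. For the second, use the density of $Y$ in the circle to arrange $\zeta^{-k_j}=e^{i(x_j-1)}$. Then take $f(x)=e^{i(x-1)+g(x)}$ near $[x_1,1]$, where $g\ge0$ is smooth and vanishes exactly at the $x_j$ and at $1$. Elsewhere, let $f$ avoid the countable set $Y$.

Suspend the rotation $z\mapsto\zeta z$ of the unit disc. Embed the resulting solid torus so that it meets $[0,4]\times\{|z|\le2\}$ in a single tube, with flow lines $x\mapsto(x,zf(x))$, $|z|\le1$. Let $\mu$ be the unique invariant probability measure on the boundary torus. All the hypotheses of the introduction hold.

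Let $p=(x_0,z)$ with $3<x_0<4$ and $|z|=1$. The $k$-th return of its flow line to the tube is $x\mapsto(x,z\zeta^kf(x))$. It meets the line $\R\times\{z\}$ exactly where $f(x)=\zeta^{-k}$. Let $T_j$ be the time at which the $k_j$-th return reaches $(x_j,z)$. The closing segment is then $[x_j,x_0]\times\{z\}$. The curve $K(p,T_j)$ is embedded except at $(2,z)$, where the first return touches the segment.

For $T$ near $T_j$, the closing segment has the form $x\mapsto\bigl(x,z+z\varepsilon(T)(x_0-x)\bigr)$, with $\varepsilon(T_j)=0$ and $\varepsilon'(T_j)\ne0$. Outside a small box around $(2,z)$, the isotopy type of $K(p,T)$ is constant. Inside the box there are two strands, both oriented by increasing $x$. Their difference at $x=2+s$ is a positive multiple of $z\,(\Phi(s)-\varepsilon(T))$, where
$$\Phi(s)=\frac{\rho\,\zeta\,e^{-1/|s|+i/s}}{x_0-2-s}.$$
The curve $\Phi$ consists of two spirals, which cut the rays from $0$ at angles tending to $\pi/4$. Near $0$ they are transverse to the arc $\varepsilon$, so $K(p,T)$ is a knot for all but countably many $T$ near $T_j$.

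The argument of $\Phi$ decreases on both sides of $s=0$. Hence all intersections of $\Phi$ with the ray $\{t\varepsilon(T):t>1\}$ have the same sign, and their number tends to infinity as $T\to T_j$. Thus $K(p,T)$ is the knot $J_M$ obtained from a fixed knot by $M$ full twists of two parallel strands, with $|M|\to\infty$. By the Conway skein relation, $v_2(J_{M+1})-v_2(J_M)$ is the linking number of the link obtained by smoothing one of the crossings in the twists. This equals $M$ plus a constant, so $v_2(J_M)\sim M^2/2$.
\end{proof}

\end{document}
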